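\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Ricci flow with surgeries of arbitrary radii]{Sharp entropy bounds and uniform Sobolev inequalities for Ricci flow with surgeries of arbitrary radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension three Perelman's entropy inequality survives neck surgery, up to an arbitrarily small error, at all levels below the entropy of the standard cap. Nothing is assumed about the number, radii or location of the surgeries. A uniform Sobolev inequality and strong non-collapsing follow, without horns, canonical neighborhoods or a volume bound. The threshold is optimal, and exact monotonicity is false. We also prove a version in every dimension, with a universal surgery accuracy and an explicit error term.
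\end{abstract}

\maketitle

\section{Introduction}

The construction of Ricci flow with surgery rests on a non-collapsing estimate that does not deteriorate as surgeries accumulate. Perelman \cite{P2} obtained one from the reduced length, with the help of canonical neighborhoods; see also \cite{CZ,KL}. For a smooth flow there is a shorter route. The $W$ entropy is monotone \cite{P1}, and this gives a uniform Sobolev inequality \cite{Z1,Y}. The versions with surgery stated in those two papers depend on the number of surgeries.

Q.~S.~Zhang \cite{Z2} removed this dependence in dimension three. He requires each surgery to lie deep inside a horn of some radius $r$, on a $\delta$ neck of radius $h\le\delta^2r$, with $\delta$ small in terms of $r$. His Sobolev constant depends on the largest total volume of the flow, because the entropy lost at a surgery is charged to the volume removed. More recently, Lai \cite{La} constructed the heat kernel of a singular Ricci flow, and Y.~Li \cite{LY} proved that the pointed entropies are monotone there. Those results concern the limit $\delta\to0$, where no caps remain.

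In this paper we remove from Zhang's theorem the horns, all conditions on the radii, and the dependence on the volume. We also find the best possible form of the underlying entropy inequality.

We first fix notation. On a Riemannian manifold $(\M,g)$ of dimension $n\ge3$ with scalar curvature $R$, put
\[
W(g,u,\tau)=\int\big[\tau(4|\nabla u|^2+Ru^2)-u^2\ln u^2\big]\,dV-\frac n2\ln(4\pi\tau)-n .
\]
Let $\mu(g,\tau)$ be its infimum over compactly supported Lipschitz functions with $\int u^2=1$, and let $\nu(g)=\inf_{\tau>0}\mu(g,\tau)$. The same definitions apply to open subsets. On a closed manifold, $\lambda(g)$ is the lowest eigenvalue of $-4\Delta+R$. Along a smooth closed Ricci flow, Perelman's inequality reads
\begin{equation}\label{per}
\mu(g(t),\tau)\ge\mu(g(0),t+\tau).
\end{equation}
We write $R_0^-=\sup\max\{-R(\cdot,0),0\}$.

\begin{definition}[Standard cap]
Fix a smooth function $f$ on $\R$ with $f=0$ for $z\le0$, $f'>0$ for $z>0$, and $f''\ge f'$ on some interval $[0,z_0]$. We require that
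\[
g_*=e^{-2f(z)}(dz^2+g_{S^{n-1}})
\]
extend, after a point is added at $z=+\infty$, to a smooth metric on $\R^n$ with scalar curvature $R_*>0$. Set $\nu_*=\nu(g_*)$.
\end{definition}

\begin{definition}[$\delta$ surgery]\label{surg}
A $\delta$ neck of radius $h$ in $(\Omega,g^-)$ is an embedded $N=S^{n-1}\times(-\delta^{-1},\delta^{-1})$ on which $h^{-2}g^-$ is $\delta$ close in $C^2$ to $dz^2+g_{S^{n-1}}$. Let $X\subset\Omega$ be a compact domain bounded by the central spheres of disjoint $\delta$ necks, each of which meets $X$ in $N^-=\{z\le0\}$. A $\delta$ surgery discards $\Omega\setminus X$ and attaches a ball $D=\{z\ge0\}$ to each boundary sphere. The metric $g^+$ on the resulting closed manifold satisfies:
\begin{enumerate}
\item $g^+=g^-$ on $X$, and $g^+=e^{-2f}g^-$ on each region $\{0\le z\le z_0\}$;
\item $h^{-2}g^+$ is $\delta$ close in $C^2$ to $g_*$ on each capped neck $N^-\cup D$.
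\end{enumerate}
We call each boundary sphere a \emph{cut}, and write $N^+=\{z\ge0\}\subset N$ for the discarded half neck. Different cuts may have different radii.
\end{definition}

Up to normalization, this covers Hamilton's surgery \cite{Ha} as used in \cite{CZ,Z2}, where $f=ce^{-P/z}$ for small $z>0$.

\begin{definition}[Ricci flow with $\delta$ surgery]
This is a family $(\M,g(t))$ of closed manifolds, starting at $t=0$, which is a smooth Ricci flow away from a locally finite set of positive times. As $t$ increases to such a time $t_*$, the metrics converge smoothly on compact subsets of an open set $\Omega$ to a metric $g^-$. The flow restarts from the result $g(t_*)=g^+$ of a $\delta$ surgery on $(\Omega,g^-)$.
\end{definition}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the standard cap. Our main result is the following.

\begin{theorem}\label{main}
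Let $n=3$. For all $A\ge1$ and $\epsilon\in(0,1]$ there is $\delta_0=\delta_0(A,\epsilon)>0$ with the following property. Let $(\M,g(t))$ be a Ricci flow with $\delta$ surgery, $\delta\le\delta_0$, and let $T>0$ satisfy
\[
TR_0^-\le A,\qquad \mu(g(0),\tau)\ge-A\quad\text{for }0<\tau\le T.
\]
Then, whenever $t+\tau\le T$,
\begin{equation}\label{ent}
\mu(g(t),\tau)\ge\min\{\mu(g(0),t+\tau),\,\nu_*\}-\epsilon,
\end{equation}
and every $v\in W^{1,2}(\M,g(t))$ satisfies
\begin{equation}\label{sob}
\Big(\int v^6\Big)^{1/3}\le Ce^{2A/3}\int\big[4|\nabla v|^2+(R+R_0^-+\tau^{-1})v^2\big].
\end{equation}
Moreover the flow is strongly non-collapsed: if $t+r^2\le T$ and $R\le r^{-2}$ on a ball of radius $r$ at time $t$, then this ball has volume at least $\kappa(A)r^3$.
\end{theorem}

For normalized initial data, as in \cite{Z2}, the number $A$ depends only on $T$. To obtain a universal $\delta_0$ in all dimensions we need one more notion.

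\begin{definition}[Depth]
Fix $\nu_0\le0$. A \emph{depth} of a cut of radius $h$ is a number $\ell\ge1/(2\delta)$ such that the open $\ell h$ neighborhood of its cap $D$ has $\nu\ge\nu_0$ in the metric $g^+$.
\end{definition}

By Lemma \ref{Acap}, one may always take $\nu_0=\nu_*-C\delta$ and $\ell=1/(2\delta)$.

\begin{theorem}\label{alln}
Let $n\ge3$. There is $\delta_0>0$, depending only on the standard cap, such that the following holds. Consider a Ricci flow with $\delta$ surgery, $\delta\le\delta_0$, whose radii are at most $\bar h$, where $\bar h^2R_0^-\le\delta_0$.

\emph{(a)} Assign a depth to each cut. Let $\ell_i$ be the infimum of the depths of the cuts with radius in $[2^i,2^{i+1})$, with $\ell_i=\infty$ if there are none. For all $t$ and all $\tau>0$,
\[
\mu(g(t),\tau)\ge\min\{\mu(g(0),t+\tau),\,\nu_0-\delta\}-C\sum_{i\in\mathbb Z}\exp(-c\,\ell_i^{1/3}).
\]

\emph{(b)} For all $t$ and all $\tau\ge C\bar h^2$,
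\[
\mu(g(t),\tau)\ge\min\{\mu(g(0),t+\tau),\,c\tau/\bar h^2\}-C\exp(-c\tau/\bar h^2).
\]
In particular $\lambda(g(t))\ge\min\{\lambda(g(0)),\,c\bar h^{-2}\}$.
\end{theorem}

One might hope that \eqref{per} itself holds for sufficiently accurate surgeries. It fails by a definite amount, and no larger number can replace $\nu_*$ in \eqref{ent}.

\begin{theorem}\label{sharp}
Let $\nu_{\rm cyl}=\nu(S^{n-1}\times\R)$. Every standard cap has $\nu_*<\nu_{\rm cyl}$. For all small $\delta,\epsilon>0$ there are a Ricci flow with $\delta$ surgery and positive scalar curvature, and numbers $t,\tau>0$, such that
\[
\inf_{0<\sigma\le t+\tau}\mu(g(0),\sigma)\ge\nu_{\rm cyl}-\epsilon,\qquad \mu(g(t),\tau)\le\nu_*+\epsilon .
\]
\end{theorem}

\begin{remark}
By Lemma \ref{Asob}, Theorem \ref{alln}(a) gives a Sobolev inequality and strong non-collapsing whenever the sum is bounded. If the radii lie in $[h_1,h_2]$, the sum is at most $Ce^{-c\delta^{-1/3}}(1+\ln(h_2/h_1))$, whatever the number of surgeries and the length of the time interval. In higher dimensions, neck surgeries are used for manifolds of positive isotropic curvature \cite{Ha,Br,BT}.
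\end{remark}

\begin{remark}
By \cite[(2.1)]{Z2}, a cut in a horn of radius $r$ has depth $r/h$, with a universal $\nu_0$. The sum is then uniformly bounded if $r$ is fixed, or if $h\le1$ and $r\ge h^\theta$ for a fixed $\theta<1$. The latter holds when $\delta$ is a power of $r$, as in \cite{Z2}. Thus the volume can also be dropped from Zhang's estimate with his own choice of parameters.
\end{remark}

\begin{remark}
In \cite[\S8]{P2}, the eigenvalue $\lambda$ is allowed to drop at a surgery by a small multiple of the volume removed. Theorem \ref{alln}(b) has no such loss.
\end{remark}

\begin{remark}
The number $\delta_0$ in Theorem \ref{main} comes from a compactness argument. We do not know whether it can be taken independent of $A$, or whether that theorem holds for $n\ge4$.
\end{remark}

We close the introduction with an outline of the proof. We add to $W$ an extra scalar curvature term, which is switched on only where the test function is very small. The infimum of the new functional does not decrease at all under surgery, so surgeries never have to be counted. If the minimizer is very small on a cap, the curvature created by the surgery pays for cutting it off. Otherwise the cap is small compared with $\sqrt\tau$, and it carries more energy than the half cylinder it replaces. The price is a small error along the smooth flow, once for each dyadic scale of $\tau$. Summing these errors gives Theorem \ref{alln}. In dimension three, the error can exceed Perelman's dissipation only near a shrinking soliton. Soliton entropies form a countable set, so the other levels act as barriers. This gives Theorem \ref{main}.

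The use of decay estimates for a minimizer near the caps goes back to \cite[\S8]{P2} and \cite{Z2}. That a larger constant coefficient of $R$ is compatible with monotonicity of Perelman's energy is due to J.-F.~Li \cite{LJ}. Integral estimates with an exponential weight, similar to those in Lemma \ref{evol}, appear in Bamler \cite{Ba}.

\section{Proof of Theorem \ref{main}}

The proof uses six lemmas, of which the first five hold for all $n\ge3$. Throughout, $\delta$ is small. We begin by defining the modified functional.

After decreasing $z_0$, assume that $nf(z_0)\le1$ and $4(n-2)f'(z_0)\le1$. Put $k_0=4/f(z_0)$. Caps have positive scalar curvature, so the maximum principle gives
\[
\bar R:=R+R_0^-\ge0
\]
at all times. Fix $\tau>0$, a number $b\ge\tau R_0^-$, a \emph{level} $a\in\R$, and a large number $K$. To a function $u$ we associate
\[
m=\int u^2,\qquad \psi=-\ln\big((4\pi\tau)^{n/2}u^2\big)-a,\qquad w=w(\psi)=\frac{k_0}{1+e^{-\beta(\psi-K)}}.
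\]
Here $\beta\in(0,1/2]$ depends only on the standard cap, and is fixed by Lemmas \ref{evol} and \ref{small}. Note that
\begin{equation}\label{w}
0<w'\le\beta w,\quad |w''|\le\beta w,\quad w\le k_0\min\{1,e^{\beta(\psi-K)}\},
\end{equation}
and that $w\ge k_0/2$ where $\psi\ge K$. Define
\begin{align*}
E(u)&=\int\big[\tau(4|\nabla u|^2+Ru^2)+(\psi-n)u^2\big],\\
I(u)&=E(u)+\tau\int\bar Rwu^2,\qquad J(u)=I(u)+m^2-m,
\end{align*}
with $\psi u^2=wu^2=0$ where $u=0$. We write $I(u;Y)$ when the integrals are taken over $Y$. Let $j\le J(0)=0$ be the infimum of $J$ over all of $W^{1,2}(\M)$. These quantities are invariant under parabolic rescaling, with $u^2dV$ kept fixed. Applying the definition of $\mu=\mu(g,\tau)$ to $u/\sqrt m$ gives
\begin{equation}\label{ls}
E(u)+m\ln m\ge(\mu-a)m .
\end{equation}

Finally, put
\[
\omega=C_0e^{-\beta(K-2b)},
\]
where $C_0$ is large enough for the next two lemmas. We assume
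\begin{equation}\label{K}
K\ge\max\{K_0,4b\},
\end{equation}
with $K_0\ge n+2$ so large that $\omega\le C_0e^{-\beta K/2}\le1/4$.

\begin{lemma}\label{basic}
\emph{(i)} If $\mu\ge a$ then $j=0$. In all cases $\mu\ge a+j-\omega$.

\emph{(ii)} Suppose $\mu\ge a-2$ and $j<0$. Then $j$ is attained by a smooth $u\ge0$, which on each component is positive or identically zero. Where $u>0$,
\begin{equation}\label{EL}
4\tau\Delta u=\big[\tau R+\tau\bar R(w-w')+\psi-n+2(m-1)\big]u .
\end{equation}
Moreover $1\le m\le5$, $m^2-m\le\omega-j$, and
\begin{equation}\label{tail}
\int(1+\tau\bar R)wu^2\le Ce^{-\beta(K-b)}\le\omega .
\end{equation}

\emph{(iii)} Along a smooth family of metrics, $j$ is continuous in the metric and in $\tau$.
\end{lemma}

\begin{proof}
By \eqref{ls},
\begin{equation}\label{Jlow}
J(u)\ge(\mu-a)m+m(m-1-\ln m).
\end{equation}
This proves the first claim of (i). It also shows that $m\le5$ if $\mu\ge a-2$ and $J(u)\le0$.

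The Sobolev inequality of a fixed closed manifold gives $J(u)\ge2\tau\int|\nabla u|^2+m^2/2-C'$, with $C'$ locally uniform in $(g,\tau)$. On bounded subsets of $W^{1,2}$, the functional $J$ is equicontinuous in $(g,\tau)$. This proves (iii). The nonlinear terms are $C^1$ in $u$ and subcritical, so the direct method gives a minimizer $u\ge0$ solving \eqref{EL}. As in \cite{Ro}, it is bounded. By the strong maximum principle \cite{V} it is positive, hence smooth, on each component where it does not vanish identically.

Multiplying \eqref{EL} by $u$ and integrating gives
\begin{equation}\label{mass}
m^2-m=-j+\tau\int\bar Rw'u^2 .
\end{equation}
Hence $m\ge1$ in (ii), and therefore
\begin{equation}\label{sub}
4\tau\Delta u\ge(\tau R+\psi-n)u .
\end{equation}
Now $ue^{\beta\psi}$ is a positive multiple of $u^{1-2\beta}$, which is nondecreasing in $u$. Using it as a test function in \eqref{sub}, we get $\int(\tau R+\psi-n)e^{\beta\psi}u^2\le0$. Thus
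\[
\int(1+\tau\bar R)e^{\beta\psi}u^2\le\int(n+1+b-\psi)e^{\beta\psi}u^2\le5\beta^{-1}e^{\beta(n+1+b)} .
\]
With \eqref{w} this gives \eqref{tail}, and then \eqref{mass} gives $m^2-m\le\omega-j$.

The second claim of (i) is trivial if $\mu\ge a$. If $\mu<a$, take a minimizer $u$ of $W$ \cite{Ro}. It solves $4\tau\Delta u=(\tau R+\psi-n+a-\mu)u$, so it satisfies \eqref{sub} and hence \eqref{tail}. Therefore $j\le J(u)\le\mu-a+\omega$.
\end{proof}

Along the flow we keep $a,b,K$ fixed, let $d\tau/dt=-1$, and write $j(t)$ for the infimum at time $t$. Put
\[
S=Ric+\nabla^2\psi-\frac g{2\tau},\qquad \mathcal D(u)=\tau^2\int\big(|S|^2+w|Ric|^2\big)u^2 .
\]

\begin{lemma}\label{evol}
Let $\beta$ be sufficiently small. Suppose that $t>0$ is not a surgery time, and that $\mu\ge a-2$ and $j<0$ at time $t$. If $u$ is the minimizer in Lemma \ref{basic}, then
\[
\liminf_{s\uparrow t}\frac{j(t)-j(s)}{t-s}\ge\frac{\mathcal D(u)-\omega}{\tau}.
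\]
\end{lemma}

\begin{proof}
Solve $\partial_t\rho=-\Delta\rho+R\rho$ backward from $\rho=u^2$. It suffices to bound $\frac d{dt}J(\sqrt\rho)$ from below at time $t$. The mass is constant, and $\frac d{dt}E=2\tau\int|S|^2\rho$ by \cite[\S3]{P1}. From $\partial_t\psi=-\Delta\psi+|\nabla\psi|^2-R+\frac n{2\tau}$ we obtain
\begin{align*}
(\partial_t+\Delta-R)(w\rho)&=\Big[(w''-w')|\nabla\psi|^2-w'R+\frac n{2\tau}w'\Big]\rho\\
&\ge-2\beta(|\nabla\psi|^2+\bar R)w\rho .
\end{align*}
Since $(\partial_t-\Delta)\bar R=2|Ric|^2$, it follows that
\begin{equation}\label{dJ}
\tau\frac{dJ}{dt}\ge2\mathcal D-\tau\int\bar Rw\rho-2\beta\tau^2\int\bar R(|\nabla\psi|^2+\bar R)w\rho .
\end{equation}
We have $\nabla(w\rho)=-(w-w')\rho\nabla\psi$. Integration by parts gives
\[
\frac12\int|\nabla\psi|^4w\rho\le\int\operatorname{div}(|\nabla\psi|^2\nabla\psi)\,w\rho\le(2+\sqrt n)\int|\nabla\psi|^2|\nabla^2\psi|w\rho,
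\]
and so
\begin{equation}\label{four}
\int|\nabla\psi|^4w\rho\le C(n)\int|\nabla^2\psi|^2w\rho .
\end{equation}
Now use $\nabla^2\psi=S-Ric+g/(2\tau)$ and $\tau\bar R\le\sqrt n\,\tau|Ric|+b$. The last term of \eqref{dJ} is at least
\[
-C(n)\beta\int\big(\tau^2|S|^2+\tau^2|Ric|^2+1+b^2\big)w\rho .
\]
Choose $\beta$ with $C(n)\beta k_0\le1$. Then \eqref{tail} yields
\[
\tau\frac{dJ}{dt}\ge\mathcal D-C(1+b^2)e^{-\beta(K-b)}\ge\mathcal D-\omega .\qedhere
\]
\end{proof}

The next two lemmas move a function from a cap $D$ to the discarded half neck $N^+$. Integrals over $D$ use $g^+$, and integrals over $N^\pm$ use $g^-$. An \emph{extension} of $u$ is a compactly supported Lipschitz function on $N^+$ that equals $u$ on $\{z=0\}$.

\begin{lemma}\label{cut}
If $\psi\ge K$ on $D$, then $u$ has an extension $v$ with
\[
I(v;N^+)\le I(u;D),\qquad\int_{N^+}v^2\le\int_Du^2 .
\]
\end{lemma}

\begin{proof}
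Scale so that $h=1$. We work on $Y=\{0\le z\le z_0\}$, and unmarked geometric quantities refer to $g^-$. Since $f''\ge f'$ and $\delta$ is small,
\[
\Delta f\ge\tfrac12f'',\qquad(n-2)|\nabla f|^2\le2(n-2)f'(z_0)f''\le\Delta f .
\]
The formula for a conformal change now gives
\[
R^+=e^{2f}\big(R+2(n-1)\Delta f-(n-1)(n-2)|\nabla f|^2\big)\ge R+2\Delta f .
\]
As $w\ge k_0/2$, we conclude that $k_0\Delta f\le w(R^+-R)$.

Let $\eta=1-f/f(z_0)$. Set $v=\eta u$ on $Y$ and $v=0$ beyond $Y$. Since $\eta\nabla\eta=0$ on $\partial Y$,
\[
4\int_Y|\nabla v|^2=\int_Y\big[4\eta^2|\nabla u|^2+k_0\eta(\Delta f)u^2\big].
\]
The function associated with $v$ is $\psi_v=\psi-2\ln\eta$. From $\psi-n\ge2$, the inequality $-\eta\ln\eta\le1-\eta$, and \eqref{w}, we get
\[
(\psi_v-n)v^2\le\eta(\psi-n)u^2,\qquad w(\psi_v)v^2\le\eta^{2-2\beta}wu^2\le\eta wu^2 .
\]
Adding these estimates,
\[
I(v;N^+)\le\int_Y\big[\tau(4|\nabla u|^2+R^+u^2+\bar R^+wu^2)+(\psi-n)u^2\big]\eta\,dV .
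\]
Since $\eta\le1-nf\le e^{-nf}$, we have $\eta\,dV\le dV_{g^+}$. Also $|\nabla u|\le|\nabla u|_{g^+}$, and the integrand of $I(u;D)$ is nonnegative on all of $D$. Both claims follow.
\end{proof}

We shall need a mean value inequality. Let $u$ satisfy \eqref{sub} with $m\le5$. Put $s=\min\{h,\sqrt\tau\}$ and suppose that $as^2\le\tau$. At every point $x$ of the capped neck with $z\ge-1/(2\delta)$,
\begin{equation}\label{mv}
u(x)^2\le Cs^{-n}\int_{B(x,s)}u^2 .
\end{equation}
Indeed, scale so that $s=1$. Then $\tau\ge1$, the ball has bounded geometry, and $R>0$ on it. So \eqref{sub} gives $-4\Delta u\le(C+\ln^+u^2)u$. The coefficient is bounded in $L^n(B(x,1))$ because $m\le5$, and Moser's local estimate applies. The constant does not depend on $\beta$.

\begin{lemma}\label{small}
There is $\gamma\in(0,1)$, depending only on the standard cap, with the following property. Suppose that
\[
\beta,\delta\le\gamma,\qquad K\ge\max\{1,a,b\},\qquad Kh^2\le\gamma\tau .
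\]
Let $u$ solve \eqref{EL} with $1\le m\le5$, and let $\psi(x)<K$ at some $x\in D$. Then $u$ has an extension $v$ with
\[
I(v;N^+)+15\int_{N^+}v^2\le I(u;D),\qquad\int_{N^+}v^2\le\int_{N^-}u^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\gamma\to0$. Scale each so that $h=1$. Then $\tau\to\infty$, $K/\tau\to0$ and $R_0^-\to0$. We pass to subsequences freely.

\emph{The limit.} On each compact part of the standard cap, \eqref{mv} gives $u\le C$, and hence $\psi/\tau\ge-o(1)$. In particular $\psi(x)/\tau\to0$. Put $U=u/u(x)$, so that $\psi=\psi(x)-\ln U^2$. Treating $U\ge1$ and $U\le1$ separately, we find
\[
|\psi|U/\tau\le o(1)(1+U).
\]
Thus \eqref{EL} gives $|\Delta(1+U)|\le C(1+U)$. By Harnack's inequality and $W^{2,p}$ estimates, $U$ converges in $C^1_{loc}$. Since $|w(\psi)-w(\psi(x))|\le\beta k_0|\ln U^2|$ and $\beta\to0$, the limit, still called $U$, solves
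\[
4\Delta U=kR_*U\quad\text{on }(\R^n,g_*),\qquad k=1+\lim w(\psi(x))\ge1 .
\]
It is nonnegative and equals $1$ somewhere, so it is positive.

We claim that $U$ is radial. Let $\langle\cdot\rangle$ denote the average over $O(n)$. The orbits have bounded diameter, so Harnack's inequality gives $V\ge c\langle V\rangle$ for every nonnegative solution $V$. Apply this to $V=U-\vartheta\langle U\rangle$, where $\vartheta=\inf U/\langle U\rangle\le1$. We get $c(1-\vartheta)\le0$, and so $U=\langle U\rangle$. Write $U=U(z)$. By the maximum principle, $U(z)\ge U(0)$ for $z\le0$.

\emph{The energy of the cap.} Put $\alpha=k(n-1)$, and define $q>0$ by $4q^2=\alpha(n-2)$. We claim that
\begin{equation}\label{dtn}
\int_D(4|\nabla U|^2+kR_*U^2)>4q\,|S^{n-1}|\,U(0)^2 .
\end{equation}
With $p=f'$, the left side is $|S^{n-1}|\int_0^\infty H\,dz$, where
\[
H=e^{-(n-2)f}\big[4U'^2+\big(4q^2(1-p^2)+2\alpha p'\big)U^2\big]>0 .
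\]
For $y=4q-2\alpha p$, direct expansion gives
\[
H+\big(e^{-(n-2)f}yU^2\big)'=e^{-(n-2)f}\Big[\Big(2U'+\frac{yU}2\Big)^2+(\alpha-n+2)\,p\,(4q-\alpha p)U^2\Big].
\]
Smoothness at the tip forces $p\to1$ as $z\to\infty$, while $2q/\alpha<1$. So $y$ has a first zero $z_1>0$. The right side is nonnegative on $[0,z_1]$, whence $\int_0^{z_1}H\ge4qU(0)^2$. Since $H>0$ beyond $z_1$, this proves \eqref{dtn}.

\emph{The extension.} Fix $Z$ so large that \eqref{dtn} remains true with $4q\coth(qZ)$ in place of $4q$. Along the sequence set
\[
v(\theta,z)=u(\theta,0)\frac{\sinh q(Z-z)}{\sinh qZ}\quad\text{for }0\le z\le Z,
\]
and $v=0$ for $z>Z$. After division by $\tau u(x)^2$, the quantity $I(u;D)$ tends to the left side of \eqref{dtn}, while $I(v;N^+)+15\int v^2$ tends to $4q\coth(qZ)|S^{n-1}|U(0)^2$. Also
\[
\lim u(x)^{-2}\int_{N^+}v^2<Z|S^{n-1}|U(0)^2\le\int_{\{-Z\le z\le0\}}U^2 .
\]
So both conclusions hold far out in the sequence, a contradiction.
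\end{proof}

We now fix $\beta\le\gamma$ as in Lemma \ref{evol}. Let $C_1\ge1/\gamma$ be a large constant. Call a cut of radius $h$ and depth $\ell$ \emph{admissible} if, at the time it is made, at least one of the following holds:
\begin{align}
\tau/h^2&\ge C_1K\quad\text{and}\quad a\le K;\label{A1}\\
\ell h\sqrt{\delta/\tau}&\ge C_1K\quad\text{and}\quad a\le\nu_0-\delta.\label{A2}
\end{align}
Whatever $\tau$ and $h$ are,
\begin{equation}\label{either}
\max\big\{\tau/h^2,\ \ell h\sqrt{\delta/\tau}\big\}\ge(\delta\ell^2)^{1/3}\ge(4\delta)^{-1/3}.
\end{equation}

\begin{lemma}\label{jump}
Suppose that all cuts at a surgery time $t_*$ are admissible, and that $\mu(g(t),\tau(t))\ge a-1$ for $t<t_*$ close to $t_*$. Then
\[
j(t_*)\ge\limsup_{t\uparrow t_*}j(t).
\]
\end{lemma}

\begin{proof}
We may assume $j(t_*)<0$. Suppose first that $\mu(g^+,\tau)\ge a-2$, and let $u$ be the minimizer after surgery.

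We claim that Lemma \ref{cut} or Lemma \ref{small} applies at each cut. This is clear if $Kh^2\le\gamma\tau$. Otherwise \eqref{A2} holds, and we shall show that $\psi\ge K$ on $D$.

Let $\xi$ be a Lipschitz function supported in the $\ell h$ neighborhood of $D$, and let $m'=\int\xi^2u^2$. Testing \eqref{EL} with $\xi^2u$ gives
\[
E(\xi u)\le\int(4\tau|\nabla\xi|^2-\xi^2\ln\xi^2)u^2-2(m-1)m'.
\]
By \eqref{ls} on this neighborhood, $E(\xi u)\ge\delta m'-m'\ln m'$. By Jensen's inequality, $\int\xi^2(\ln\xi^2)u^2\ge m'\ln(m'/m)$. Since $\ln m\le2(m-1)$, we obtain
\[
\delta\int\xi^2u^2\le4\tau\int|\nabla\xi|^2u^2 .
\]
Let $m(s)$ be the integral of $u^2$ over the $s$ neighborhood of $D$, and put $d=2\sqrt{\tau/\delta}$. A cut-off which is linear in the distance gives $m(s)\le m(s+d)-m(s)$, provided $s+d<\ell h$. Iterating,
\[
m(h)\le C\exp\big(-c\,\ell h\sqrt{\delta/\tau}\big)\le Ce^{-cC_1K}.
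\]
Now use \eqref{mv}, $a<0$ and $\tau/h^2\le K/\gamma$. On $D$ they give
\[
\psi\ge cC_1K-C-\tfrac n2\ln(K/\gamma)\ge K,
\]
if $C_1$ is large. This proves the claim.

Define $v$ on $\Omega$ to be $u$ on $X$, the chosen extension on each $N^+$, and zero elsewhere. Let $m_1$ be the total mass of the extensions given by Lemma \ref{small}. The necks are disjoint, so
\[
m_1\le m\le5,\qquad\int v^2\le m+m_1,\qquad I(v)\le I(u)-15m_1 .
\]
If $0\le x\le y$ and $y\ge1$, then $x^2-x\le y^2-y$. Hence the mass term of $J$ increases by at most $m_1(2m+m_1-1)\le15m_1$. Thus $J(v)\le J(u)=j(t_*)$. As $v$ has compact support in $\Omega$, the conclusion follows.

Finally, $\mu(g^+,\tau)<a-2$ is impossible. In that case consider the level $a'=\mu(g^+,\tau)+1<a-1$. The cuts remain admissible, so the case just proved applies at level $a'$. But at this level Lemma \ref{basic}(i) gives $j(t_*)\le-1+\omega<0$, and $j(t)=0$ shortly before $t_*$.
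\end{proof}

For the rest of this section $n=3$. Let $\Sigma$ be the set of entropies of complete three dimensional gradient shrinking solitons. It is countable, by Lemma \ref{Ashr}.

\begin{lemma}\label{gap}
Fix $a\notin\Sigma$ and $b,B\ge0$. The following holds for all sufficiently large $K$. Let $(\M^3,g)$ be closed, with $\bar R\ge0$ and $\tau R_0^-\le b$. Suppose that
\[
\inf_{0<\sigma\le\tau}\mu(g,\sigma)\ge-B,\qquad\mu(g,\tau)\ge a-\omega,\qquad j<0 .
\]
Then every minimizer $u\ge0$ has $\mathcal D(u)>\omega$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\M_i,g_i,u_i)$ with $\tau=1$ and $K_i\to\infty$, so that $\omega_i\to0$. We mostly omit the index. Constants in this proof may depend on $a,b,B$.

\emph{Integral bounds.} By \eqref{Jlow} we have $j\ge-5\omega$, so $m\to1$ by Lemma \ref{basic}. Lemma \ref{Asob} gives
\begin{equation}\label{S3}
\|v\|_6^2\le C\int\big[4|\nabla v|^2+(\bar R+1)v^2\big].
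\end{equation}
By \eqref{sub}, $-4\Delta u+(\bar R+1)u\le(C+2u)u$. Test this with $u^{2p-1}$, $p\ge1$. For $v=u^p$ we obtain $\|v\|_6^2\le Cp(\|v\|_2^2+\|v\|_4^2)$, and then $\|v\|_6^2\le Cp^4\|v\|_2^2$ by interpolation. Iteration gives $u\le C$, that is, $\psi\ge-C$. Consequently $w\ge ce^{-\beta K}$. The assumption $\mathcal D\le\omega$ now gives
\begin{equation}\label{L2}
\int|S|^2u^2\to0,\qquad\int\big(|Ric|^2+|\nabla^2\psi|^2+|\nabla\psi|^4\big)u^2\le C .
\end{equation}
For the last term we used \eqref{four} with $w$ replaced by $1$.

\emph{Geometry where $u$ is not small.} Put $\phi=\sqrt u$, so that $\int|\nabla\phi|^4\le C$. Fix $\varepsilon>0$ and let $G=\{\phi>\varepsilon\}$. In dimension three $|Rm|\le C|Ric|$, so $\int_G|Rm|^2\le C_\varepsilon$. For a ball $Q\subset G$ of radius $s\le1$,
\[
\|\bar R+1\|_{L^{3/2}(Q)}\le C_\varepsilon\vol(Q)^{1/6}+C\vol(Q)^{2/3}.
\]
So either $\vol(Q)\ge c_\varepsilon$, or the potential in \eqref{S3} can be absorbed for functions supported in $Q$. In either case $\vol(Q)\ge c_\varepsilon s^3$, by Lemma \ref{Asob}(ii).

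Let $r(x)=\min\{1,\dist(x,\M\setminus G)\}$. Lemma \ref{Aharm} provides controlled harmonic coordinates on $B(x,c_\varepsilon r(x))$. After decreasing $c_\varepsilon$, Morrey's inequality bounds the oscillation of $\phi$ on this ball by $C_\varepsilon r(x)^{1/4}$. If $r(x)<1$, cover a shortest geodesic from $x$ to $\M\setminus G$ by a chain of such balls. Their radii decrease geometrically, so
\[
\phi(x)-\varepsilon\le C_\varepsilon r(x)^{1/4}.
\]
Hence $r(x)\ge c_\varepsilon$ wherever $\phi(x)\ge2\varepsilon$. We have proved:
\begin{itemize}
\item[$(*)$] For each $L$ there are $d,L'>0$, independent of $i$, such that if $\psi(x)\le L$, then $\psi\le L'$ on $B(x,d)$, and this ball has harmonic coordinates with uniform $W^{2,2}$ bounds.
\end{itemize}

\emph{The limit is a complete soliton.} Let $x_i$ be a maximum point of $u_i$. By \eqref{sub}, $\psi(x_i)\le3+b$. Let $r_*$ be the supremum of the radii $r$ such that $\psi_i$ is bounded on $B(x_i,r)$ uniformly in $i$. By $(*)$, $r_*>0$.

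Let $r<r_*$. By $(*)$ and \eqref{L2}, every subsequence of $(g_i,\psi_i)$ has a further subsequence that converges on a neighborhood of the closed ball of radius $r$. The convergence is uniform, and weak in $W^{2,2}$, in harmonic charts. On these balls $w\to0$. So the limit has $S=0$ and $R\ge-b$, and \eqref{EL} becomes
\begin{equation}\label{limEL}
4\Delta u=(R+\psi-3)u .
\end{equation}
Combining this with the trace of $S=0$, we get
\[
Ric+\nabla^2\psi=\tfrac12g,\qquad R+|\nabla\psi|^2=\psi,\qquad\Delta e^{-\psi}=(\psi-\tfrac32)e^{-\psi}.
\]
In harmonic coordinates, the last equation shows that $\psi$ has H\"older continuous second derivatives. The first is then an elliptic system for $g$ with right side in $L^3$. It gives $g\in W^{2,3}$, then $g\in W^{2,p}$ for all $p$, and bootstrapping shows that the limit is smooth.

Since $|\nabla\psi|^2\le\psi+b$ in every such limit,
\[
\limsup_{i\to\infty}\ \sup_{B(x_i,r)}\psi_i\le\big(\sqrt{4+2b}+r/2\big)^2\qquad\text{for all }r<r_* .
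\]
If $r_*$ were finite, $(*)$ would bound $\psi_i$ on $B(x_i,r+d)$, with $d$ independent of $r<r_*$. This contradicts the definition of $r_*$. So $r_*=\infty$, and a diagonal subsequence converges to a complete shrinking soliton.

\emph{Its entropy is $a$.} Let $m_\infty\in(0,1]$ be the mass of the limit $u$. Since $u^2=(4\pi)^{-3/2}e^{-\psi-a}$, the entropy of the soliton is $a+\ln m_\infty$. Let $\xi$ be a compactly supported cut-off and $m'=\int\xi^2u^2$. Passing to the limit in \eqref{ls}, and then using \eqref{limEL}, we get
\[
-m'\ln m'\le E(\xi u)=\int(4|\nabla\xi|^2-\xi^2\ln\xi^2)u^2 .
\]
Let $\xi$ increase to $1$ with $|\nabla\xi|\to0$ uniformly. Then $-m_\infty\ln m_\infty\le0$, so $m_\infty=1$. Hence $a\in\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps.

\medskip
{\bf Step 1. Choice of the constants.}
Let $A'=\max\{A,-\nu_*\}$, $B=A'+1$ and $b=A$. Since $\Sigma$ is countable, there is a finite set $\mathcal A\subset\R\setminus\Sigma$ that meets $[x-\epsilon/2,x-\epsilon/4]$ for every $x\in[-A',\nu_*]$. Choose $K$ so that \eqref{K} holds, $\omega\le\epsilon/4$, and Lemma \ref{gap} holds for every $a\in\mathcal A$.

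Give each cut the depth $1/(2\delta)$, with $\nu_0=\nu_*-C\delta$. Choose $\delta_0$ so small that $\nu_0-\delta\ge\nu_*-\epsilon/4$ and $(4\delta)^{-1/3}\ge C_1K$ for $\delta\le\delta_0$. By \eqref{either}, every cut is then admissible, for every $\tau$ and every level $a\le\nu_*-\epsilon/4$.

For $T'\in(0,T]$ let $x(T')=\min\{\mu(g(0),T'),\nu_*\}$, and pick
\[
a(T')\in\mathcal A\cap[x(T')-\epsilon/2,\ x(T')-\epsilon/4].
\]
For $t<T'$, let $j_{T'}(t)$ be the infimum of $J$ at time $t$, with level $a(T')$ and $\tau=T'-t$.

\medskip
{\bf Step 2. All the functions $j_{T'}$ vanish.}
They vanish at $t=0$ by Lemma \ref{basic}(i). Suppose that $j_{T'}(t_0)=0$ for all $T'\in(t_0,T]$, where $t_0$ is zero or a surgery time. Let $t_1$ be the next surgery time, or $\infty$ if there is none. By Lemma \ref{basic}(i) and \eqref{per},
\begin{equation}\label{ind}
\mu(g(t),T'-t)\ge a(T')-\omega\ge-B\qquad\text{for }t_0\le t<t_1,\ t<T'\le T .
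\end{equation}
Since $T'$ is arbitrary, this verifies both entropy hypotheses of Lemma \ref{gap}.

Suppose that some $j_{T'}$ takes a negative value in $(t_0,t_1)$, and consider the first time at which it takes that value. By Lemmas \ref{evol} and \ref{gap}, it is strictly smaller slightly earlier. By continuity it has then taken the same value before, a contradiction. So $j_{T'}=0$ for $t_0\le t<\min\{t_1,T'\}$. If $t_1<T'$, then Lemma \ref{jump} and \eqref{ind} give $j_{T'}(t_1)=0$. The claim follows by induction.

\medskip
{\bf Step 3. Conclusion.}
With $T'=t+\tau$, Lemma \ref{basic}(i) gives $\mu(g(t),\tau)\ge a(T')-\omega\ge x(T')-\epsilon$. This is \eqref{ent}. In particular $\mu(g(t),\sigma)\ge-B$ for all $\sigma\le\tau$, and Lemma \ref{Asob}(i) gives \eqref{sob}. For non-collapsing take $\tau=r^2$, note that $R_0^-\le Ar^{-2}$, and apply Lemma \ref{Asob}(ii).
\end{proof}

\section{Proofs of Theorems \ref{alln} and \ref{sharp}}

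Here $n\ge3$ is arbitrary. We first estimate the loss over one dyadic scale.

\begin{lemma}\label{step}
Let $s_1<s_2$ with $\tau(s_1)\le2\tau(s_2)$, let $b\ge\tau(s_1)R_0^-$, and assume \eqref{K}. Suppose that all cuts in $(s_1,s_2]$ are admissible and that $\mu(g(s_1),\tau(s_1))\ge a$. Then
\[
\mu(g(s_2),\tau(s_2))\ge a-3\omega\ge a-Ce^{-\beta K/2}.
\]
\end{lemma}

\begin{proof}
Let $F(s)=j(s)+2\omega\ln(\tau(s_1)/\tau(s))$, so that $F(s_1)=0$. Wherever $F\ge-1/4$ we have $j\ge-3/4$, and hence $\mu\ge a-1$. By Lemma \ref{evol}, $F$ has positive lower left derivative at any smooth time where $-1/4\le F<0$. So $F$ cannot become negative between surgeries. By Lemma \ref{jump}, it cannot become negative at a surgery. Thus $j(s_2)\ge-2\omega$, and Lemma \ref{basic}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Fix $t$ and $\tau$. Put $\sigma_p=2^p\tau$ for $p\ge0$, and divide $[0,t]$ into the intervals on which $\sigma_p\le t+\tau-s\le2\sigma_p$. On the $p$th interval take $b=2\sigma_pR_0^-$. If $\delta_0\le1/(8C_1)$, then
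\begin{equation}\label{bK}
4b\le\sigma_p/(C_1\bar h^2).
\end{equation}

(a) On an interval without cuts there is no loss, by \eqref{per}, since discarding components does not lower $\mu$. On any other interval let
\[
K_p=C_1^{-1}\min\ \max\big\{\sigma_p/h^2,\ \ell h\sqrt{\delta/(2\sigma_p)}\big\},
\]
where the minimum is over the cuts in that interval. By \eqref{either} and \eqref{bK}, condition \eqref{K} holds when $\delta_0$ is small. All these cuts are admissible at every level $a\le\nu_0-\delta$. By Lemma \ref{step}, the quantity $\min\{\mu,\nu_0-\delta\}$ drops by at most $Ce^{-\beta K_p/2}$ across the interval.

Group the indices $p$ according to the class $[2^i,2^{i+1})$ that contains the radius of a minimizing cut. For such a cut $\delta\ell^2\ge\ell_i/2$, so
\[
K_p\ge c\,\ell_i^{1/3}\max\{y_p^2,y_p^{-1}\},\qquad y_p=2^{-i}\ell_i^{-1/6}\sqrt{\sigma_p}.
\]
For fixed $i$, the numbers $y_p$ lie in a geometric progression of ratio $\sqrt2$. As $\ell_i\ge1$, this group contributes at most $C\exp(-c\ell_i^{1/3})$ to the total loss. Summing over $i$ proves (a).

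(b) Take $K_p=\sigma_p/(C_1\bar h^2)$. Condition \eqref{K} holds by \eqref{bK} and the assumption $\tau\ge C\bar h^2$. All cuts satisfy \eqref{A1} at every level $a\le\tau/(C_1\bar h^2)$. By Lemma \ref{step}, the total loss is at most $C\sum_pe^{-\beta K_p/2}\le C\exp(-c\tau/\bar h^2)$.

On a closed manifold $\mu(g,\tau)/\tau\to\lambda(g)$ as $\tau\to\infty$. The upper bound follows by testing with a first eigenfunction. The lower bound follows from $\mu(g,\tau)\ge(\tau-1)\lambda(g)+\mu(g,1)-\frac n2\ln\tau$ for $\tau\ge1$. Dividing the inequality in (b) by $\tau$ and letting $\tau\to\infty$ proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf Step 1. The inequality $\nu_*<\nu_{\rm cyl}$.}
Let $\tau=1/(2(n-2))$, the soliton scale of the unit cylinder. Let $s$ be arclength along the standard cap, with $s=z$ for $z\le0$. Consider functions $u=|S^{n-1}|^{-1/2}e^{(n-1)f/2}v(s)$ that vanish near the tip and have $\int v^2ds=1$. Integration by parts cancels the second derivatives of $f$. With Lemma \ref{Ashr}(i) it gives
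\[
W(g_*,u,\tau)=\nu_{\rm cyl}+W_\R(v,\tau)+\int Vv^2\,ds .
\]
Here $W_\R$ is the functional $W$ of the real line, and
\[
V=(n-1)\big[\tfrac12(e^{2f}-1-2f)-\tau e^{2f}f'(z)^2\big].
\]
By convexity $f\le zf'$ on $[0,z_0]$. So $V<0$ on some interval $0<s\le3s_1$.

Let $G^2=(4\pi\tau)^{-1/2}e^{-(s+Z)^2/4\tau}$ with $Z>0$. Let $\xi$ be a cut-off equal to $1$ for $s\le2s_1$ and to $0$ for $s\ge3s_1$, and take $v=\xi G/\|\xi G\|_2$. The Gaussian $G$ solves the Euler--Lagrange equation of $W_\R$ with value zero. Therefore
\begin{align*}
\|\xi G\|_2^2\big(W(g_*,u,\tau)-\nu_{\rm cyl}\big)&\le\int(4\tau\xi'^2-\xi^2\ln\xi^2+V\xi^2)G^2\,ds\\
&\le CG(2s_1)^2-cG(s_1)^2 .
\end{align*}
This is negative for large $Z$. Cutting off the Gaussian tail near $s=-\infty$ shows that $\nu_*<\nu_{\rm cyl}$.

\medskip
{\bf Step 2. The flow.}
Let $g(0)$ be the product of the unit sphere $S^{n-1}$ and a circle of large length $Z$. Let $u$ have unit mass, and lift it to the cylinder. Let $\xi$ be the piecewise linear cut-off supported in $[0,Z]$ and equal to $1$ on $[1,Z-1]$. Use $E$ with level $\nu_{\rm cyl}$ and scale $\sigma$. Each function $\xi(z-y)u$ has mass at most one, so $E(\xi(z-y)u)\ge0$ by \eqref{ls}. Integrate over $y\in[0,Z]$. The cross term vanishes because $\int\xi\xi'=0$, and we get
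\[
E(u)\int\xi^2\,dz+\int(4\sigma\xi'^2-\xi^2\ln\xi^2)\,dz\ge0 .
\]
Hence $\mu(g(0),\sigma)\ge\nu_{\rm cyl}-C(1+\sigma)/Z$.

Run the flow until the time $t$ at which the spheres have radius $h=1/2$. Cut at two opposite spheres, keep one half, and attach exact copies of the scaled standard cap. This is a $\delta$ surgery if $Z$ is large. Choose $\tau_1$ and a compactly supported $u_1$ of unit mass with $W(g_*,u_1,\tau_1)\le\nu_*+\epsilon$. For large $Z$, the new manifold contains a scaled isometric copy of the support of $u_1$. So $\mu(g(t),\tau)\le\nu_*+\epsilon$ for $\tau=h^2\tau_1$. Neither $t$ nor $\tau$ depends on $Z$, and the theorem follows on taking $Z$ large.
\end{proof}

\section{Appendix}

We record one elementary fact about the cap, followed by the published results used above.

\begin{lemma}\label{Acap}
We have $-\infty<\nu_*\le0$, and every capped neck $N^-\cup D$ has $\nu\ge\nu_*-C\delta$.
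\end{lemma}

\begin{proof}
Concentrated Gaussians show that $\nu\le0$ on any manifold. The metric $g_*$ has bounded geometry and $R_*\ge c$. Hence $\|v\|_{2n/(n-2)}^2\le C\int(4|\nabla v|^2+R_*v^2)$, and Jensen's inequality gives $\nu_*>-\infty$.

Now let $h=1$, and let $u$ have unit mass and support in the capped neck. Put $\tilde u=u\,(dV_{g^+}/dV_{g_*})^{1/2}$. The last factor is $1+O(\delta)$ in $C^1$. Using $R_*\ge c$ again, we obtain $W(g^+,u,\tau)\ge W(g_*,\tilde u,\tau/(1+C\delta))-C\delta$.
\end{proof}

\begin{lemma}\label{Asob}
Let $(\M^n,g)$ be closed.

\emph{(i)} If $\bar R=R+R_0^-\ge0$ and $\mu(g,\sigma)\ge-B$ for $0<\sigma\le\tau$, then
\[
\|v\|^2_{2n/(n-2)}\le C(n)e^{2B/n}\int\big[4|\nabla v|^2+(\bar R+\tau^{-1})v^2\big].
\]

\emph{(ii)} If $\|v\|^2_{2n/(n-2)}\le\Lambda\int(|\nabla v|^2+r^{-2}v^2)$ for all $v\in W_0^{1,2}(B(x,r))$, then $\vol B(x,r)\ge c(n,\Lambda)r^n$.
\end{lemma}

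For (i), let $Q(v)$ be the integral on the right. The hypothesis gives $\int v^2\ln v^2\le\sigma Q(v)-\frac n2\ln\sigma+B+C(n)$ for all $\sigma>0$ and all $v$ of unit mass. Since $Q$ is a Dirichlet form, the claim follows from \cite[Chapter 2]{Da}; see also \cite{Z1,Y}. Part (ii) is due to Carron \cite{Ca}; see \cite[Lemma A.2]{Z2}.

\begin{lemma}[\cite{An,Pe}]\label{Aharm}
For each $\Lambda$ there is $c=c(\Lambda)>0$ with the following property. Let $(\M^3,g)$ be closed and $r\le1$. Suppose that $\int_{B(x,r)}|Rm|^2\le\Lambda$, and that $\vol B(y,s)\ge s^3/\Lambda$ whenever $\dist(x,y)+s\le r$. Then $B(x,cr)$ carries harmonic coordinates in which
\[
\tfrac12\delta_{ij}\le g_{ij}\le2\delta_{ij},\qquad r^{-1/2}\|\partial g\|_2+r^{1/2}\|\partial^2g\|_2\le1/c .
\]
\end{lemma}

Normalize a complete connected gradient shrinking soliton by $Ric+\nabla^2\psi=g/2$ and $R+|\nabla\psi|^2=\psi$. Its \emph{entropy} is $\ln\int(4\pi)^{-n/2}e^{-\psi}$.

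\begin{lemma}\label{Ashr}
\emph{(i)} \cite{CN,LW} The entropy of such a soliton equals $\nu(g)$. It is the value of $W(g,\cdot,1)$ at the unit mass multiple of $e^{-\psi/2}$.

\emph{(ii)} \cite{CCZ} Every complete three dimensional gradient shrinking soliton is a finite quotient of the Gaussian soliton $\R^3$, the round $S^2\times\R$, or the round $S^3$. In particular the entropies of these solitons form a countable set.
\end{lemma}

\begin{thebibliography}{CCZ}

\bibitem[An]{An} M.~T.~Anderson, \emph{Extrema of curvature functionals on the space of metrics on 3-manifolds}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem[Ba]{Ba} R.~H.~Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[Br]{Br} S.~Brendle, \emph{Ricci flow with surgery on manifolds with positive isotropic curvature}, Ann. of Math. 190 (2019).

\bibitem[BT]{BT} S.~Brendle and R.~Tsiamis, \emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325.

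\bibitem[CCZ]{CCZ} H.-D.~Cao, B.-L.~Chen and X.-P.~Zhu, \emph{Recent developments on Hamilton's Ricci flow}, Surveys in Differential Geometry XII, International Press, 2008.

\bibitem[CZ]{CZ} H.-D.~Cao and X.-P.~Zhu, \emph{A complete proof of the Poincar\'e and geometrization conjectures}, Asian J. Math. 10 (2006).

\bibitem[CN]{CN} J.~Carrillo and L.~Ni, \emph{Sharp logarithmic Sobolev inequalities on gradient solitons and applications}, Comm. Anal. Geom. 17 (2009).

\bibitem[Ca]{Ca} G.~Carron, \emph{In\'egalit\'es isop\'erim\'etriques de Faber--Krahn et cons\'equences}, S\'emin. Congr. 1, Soc. Math. France, 1996.

\bibitem[Da]{Da} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[Ha]{Ha} R.~S.~Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem[KL]{KL} B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).

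\bibitem[La]{La} Y.~Lai, \emph{Producing 3D Ricci flows with nonnegative Ricci curvature via singular Ricci flows}, Geom. Topol. 25 (2021).

\bibitem[LJ]{LJ} J.-F.~Li, \emph{Eigenvalues and energy functionals with monotonicity formulae under Ricci flow}, Math. Ann. 338 (2007).

\bibitem[LY]{LY} Y.~Li, \emph{Gromov--Hausdorff convergence of time-slices of singular Ricci flows in dimension three}, arXiv:2606.13301.

\bibitem[LW]{LW} Y.~Li and B.~Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem[P1]{P1} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[P2]{P2} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem[Pe]{Pe} P.~Petersen, \emph{Convergence theorems in Riemannian geometry}, in Comparison Geometry, MSRI Publ. 30, 1997.

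\bibitem[Ro]{Ro} O.~S.~Rothaus, \emph{Logarithmic Sobolev inequalities and the spectrum of Schr\"odinger operators}, J. Funct. Anal. 42 (1981).

\bibitem[V]{V} J.~L.~V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984).

\bibitem[Y]{Y} R.~Ye, \emph{The logarithmic Sobolev inequality along the Ricci flow}, arXiv:0707.2424.

\bibitem[Z1]{Z1} Q.~S.~Zhang, \emph{A uniform Sobolev inequality under Ricci flow}, arXiv:0706.1594.

\bibitem[Z2]{Z2} Q.~S.~Zhang, \emph{Strong non-collapsing and uniform Sobolev inequalities for Ricci flow with surgeries}, arXiv:0712.1329.

\end{thebibliography}

\end{document}
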